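\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Char}{Char}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\overline{\mathbb B}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\sH}{\mathsf H}
\newcommand{\Gj}{\Gamma\setminus j_0}
\newcommand{\Gp}{\Gamma_{j_0}^+}

\title{Monotonicity in the surgery exact sequence of lattice cohomology}
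\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The surgery exact sequence of Greene and N\'emethi relates the lattice cohomologies of three plumbing graphs $\Gp$, $\Gamma$ and $\Gj$. We sharpen it for negative definite forests. In every degree, the ranks of the three reduced modules, divided by the determinants of the graphs, decrease along the sequence. For connected graphs they decrease strictly until they vanish. This gives bounds for the operators of the sequence in all degrees, and rank inequalities for the Heegaard Floer homology of singularity links. The proof uses the non-positive curvature of the space of filtrations of a vector space. Examples show that the statement is false for graphs with cycles, and false for a single $spin^c$ structure.
\end{abstract}

\maketitle

\section{Introduction}

Lattice cohomology, defined by N\'emethi in \cite{N08}, assigns $\Z[U]$-modules $\bH^q(\Gamma)$, $q\geq0$, to a plumbing graph $\Gamma$. The main case is that of negative definite trees. Their plumbed manifolds $M(\Gamma)$ are the rational homology sphere links of normal surface singularities. Zemke \cite{Z} proved that for trees the theory computes Heegaard Floer homology over $\Z_2$.

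Its basic inductive tool is the surgery exact sequence. Fix a vertex $j_0$ with decoration $e_{j_0}$. Write $\Gj$ for the graph with this vertex removed, and $\Gp$ for the graph in which its decoration is $e_{j_0}+1$. The main theorem of \cite{N11} says that, if the three graphs are non-degenerate, there is an exact sequence
\begin{equation}\label{eq:les}
\cdots\longrightarrow\bH^q(\Gp)\xrightarrow{\ \bA^q\ }\bH^q(\Gamma)\xrightarrow{\ \bB^q\ }\bH^q(\Gj)\xrightarrow{\ \bC^q\ }\bH^{q+1}(\Gp)\longrightarrow\cdots
\end{equation}
Over $\Z_2$ this is due to Greene \cite{G}.

Assume that $\Gp$ is negative definite. Then each $\bH^0$ contains a canonical sum $\bT$ of infinite towers, whose number is the determinant of the graph. Theorem B of \cite{N11} adds that $\bC^0$ vanishes on $\bT$. Thus the towers are distributed over the sequence according to the identity
\begin{equation}\label{eq:det1}
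\det\Gamma=\det\Gp+\det(\Gj).
\end{equation}
We ask how the remaining part, the reduced cohomology $\bH^*_{red}$, is distributed. Later work has produced further surgery formulae: mapping cones for lattice homology and homotopy \cite{OSS,NC}, and triangles for rational slopes in Heegaard Floer theory \cite{Na}. It does not address this question.

Take coefficients in an arbitrary field $\F$. For $m\geq1$ put
\[
h^q_m(\Gamma)=\dim\ker\big(U^m:\bH^q_{red}(\Gamma)\to\bH^q_{red}(\Gamma)\big),\qquad
\mu^q_m(\Gamma)=\frac{h^q_m(\Gamma)}{\det\Gamma}.
\]
All $spin^c$ structures are included, so $\mu^q_m$ is an average over them. For $m\gg0$ we drop the index $m$, so that $h^q=\dim\bH^q_{red}$. Exactness gives
\begin{equation}\label{eq:sub}
h^q_m(\Gamma)\leq h^q_m(\Gp)+h^q_m(\Gj).
\end{equation}
It does not order the three terms. For instance, it allows $\bH^q_{red}(\Gp)$ to vanish while $\bH^q_{red}(\Gj)$ does not. Our main result orders them.

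\begin{thmA}
Let $\Gp$ be a negative definite forest. Then for all $q\geq0$ and $m\geq1$ the terms of \eqref{eq:les} satisfy
\[
\mu^q_m(\Gp)\ \geq\ \mu^q_m(\Gamma)\ \geq\ \mu^q_m(\Gj).
\]
If $\Gamma$ is connected, each inequality is strict unless both of its sides are zero. For the second inequality it is enough that $\Gamma$ be negative definite.
\end{thmA}

This controls the operators of \eqref{eq:les} in every degree. On the towers, the image of $\bA^0$ accounts for the fraction $\det\Gp/\det\Gamma$ of the middle term. Part (a) below shows that on the reduced modules the image of $\bA^q$ accounts for at least the same fraction.

\begin{thmB}
Let $\Gp$ be a negative definite forest, and consider the operators induced by \eqref{eq:les} on the reduced modules. For every $q\geq0$ the following hold.

{\rm(a)} $\displaystyle\rank\bA^q\ \geq\ \rank\bC^q+\frac{\det\Gp}{\det\Gamma}\,\dim\bH^q_{red}(\Gamma)$.

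{\rm(b)} Let $\bA^q_n$, $\bC^q_n$ be the operators obtained when $e_{j_0}$ is replaced by $e_{j_0}-n$. Then
\[
\sum_{n\geq0}\big(\dim\ker\bA^q_n+\rank\bC^q_n\big)\ \leq\ \det\Gp\cdot\big(\mu^q(\Gp)-\mu^q(\Gj)\big).
\]
\end{thmB}

Both theorems come from an extension of \eqref{eq:sub}. If $j_0$ lies on no cycle, then
\begin{equation}\label{eq:det2}
\det\Gamma=-e_{j_0}\det(\Gj)-\sum_{v\sim j_0}\det(\Gamma\setminus\{j_0,v\}),
\end{equation}
where $v$ runs over the neighbours of $j_0$. Lattice cohomology satisfies this recursion as an inequality.

\begin{thmC}
Let $\Gamma$ be a negative definite graph, and let $j_0$ be a vertex which lies on no cycle. Then for all $q\geq 0$ and $m\geq1$
\[
h^q_m(\Gamma)\ \geq\ -e_{j_0}\,h^q_m(\Gj)-\sum_{v\sim j_0}h^q_m(\Gamma\setminus\{j_0,v\}).
\]
\end{thmC}

If $j_0$ is an end vertex with decoration $-1$, then after blowing it down this is \eqref{eq:sub} for its neighbour. For other end vertices it is the inequality suggested by the integer surgery triangle of Ozsv\'ath and Szab\'o \cite{OS04}. The essential new case is that of higher valency. There we write the difference between $\Gamma$ and $\Gj$ in terms of squared distances between filtrations. The quadrilateral inequality for these distances then separates the branches at $j_0$.

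Theorem A cannot be extended in the two obvious ways. It fails for graphs with cycles, although \eqref{eq:les} holds for them (Example \ref{ex:cycle}). It also fails if the average is replaced by the canonical $spin^c$ structure (Example \ref{ex:class}). Its constants are optimal (Example \ref{ex:sharp}).

A qualitative shadow of Theorem A is classical. Rational graphs stay rational when vertices are deleted or decorations are lowered, and they are characterized by $\bH^0_{red}=0$ \cite{N05}. The closest quantitative results known to us are the rank inequalities for Seifert homology spheres \cite{KL}, for splices \cite{KLT} and for toroidal pinches \cite{HRW}. They concern other operations and do not separate the degrees $q$. Corollary \ref{cor:HF} gives the Heegaard Floer form of our theorem.

\section{Notations and preliminaries}

\subsection{Graphs and lattices}
All graphs are negative definite, without loops or multiple edges, and with genus decorations zero. They may be disconnected or empty.

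As in \cite{N11}, $L$ is the lattice with basis $\{E_j\}$, $L'$ is its dual, and $\Char\subset L'$ is the set of characteristic elements. The elements $E_j^*$ are defined by $(E_j^*,E_i)=-\delta_{ij}$. The determinant of the negative of the intersection form is $\det\Gamma=|\Char/2L|$, with $\det\emptyset=1$. For $x\in L\otimes\R$ we write $x_j=-(x,E_j^*)$ for its $E_j$-coefficient.

For a vertex $j$, let $R:L'(\Gamma)\to L'(\Gamma\setminus j)$ be the restriction, that is, the orthogonal projection. It maps $\Char(\Gamma)$ onto $\Char(\Gamma\setminus j)$ with fibres $k+2\Z E_j^*$. Moreover $R(E_j)=-\sum_{v\sim j}E_v^*$, and
\begin{equation}\label{eq:orth}
-(E_j^*)^2=\frac{\det(\Gamma\setminus j)}{\det\Gamma},\qquad
x^2=R(x)^2-\frac{\det\Gamma}{\det(\Gamma\setminus j)}\,x_j^2 .
\end{equation}

\subsection{Weights and sublevel sets}
Decompose $L\otimes\R$ into unit cubes. For $k\in\Char$ and $x\in L$ set
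\[
w_k(x)=-(k+2x)^2/8,
\]
and give each cube the largest value of $w_k$ on its vertices. Replacing $k$ by an element of its class $[k]=k+2L$ translates this function.

A \emph{weight} is a function on cubes obtained from finitely many $w_k$ by adding real constants and by taking minima $\wedge$ and maxima $\vee$, cube by cube. For a weight $w$, let $S_t(w)$ be the finite complex formed by the cubes of weight at most $t$. Then
\[
S_t(w\wedge z)=S_t(w)\cup S_t(z),\qquad S_t(w\vee z)=S_t(w)\cap S_t(z).
\]
A \emph{box} is a set $\{a\leq x\leq c\}$ with $a,c\in L$. The next lemma is a version of the contraction argument of \cite{N08}.

\begin{lemma}\label{lem:box}
For every finite set $\mathcal K\subset\Char$ there is a box $\mathcal R$ with the following property. If $w$ is a weight made from $\{w_k\}_{k\in\mathcal K}$, then for all $t$ the inclusion $S_t(w)\cap\mathcal R\subset S_t(w)$ is an isomorphism in homology.
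\end{lemma}

\begin{proof}
Consider a box with $a\leq0\leq c$. At a lattice point $x$ of its face $x_j=c_j$ we have
\[
w_k(x)-w_k(x-E_j)=-(x,E_j)+\tfrac12\big(e_j-(k,E_j)\big)\geq-(c,E_j)-\kappa ,
\]
where the constant $\kappa$ depends only on $\mathcal K$. For all but finitely many $c\geq0$, the sum $\sum_jc_j\big(-(c,E_j)-\kappa\big)=-c^2-\kappa\sum_jc_j$ is positive. Then some $j$ has $c_j>0$ and $-(c,E_j)>\kappa$.

For this $j$, each cube $\square$ of the face has the same weight as the prism between $\square$ and $\square-E_j$. This holds for all $w_k$ with $k\in\mathcal K$, hence for $w$. So pushing the face in by one unit is a deformation retraction of the part of $S_t(w)$ in the box. The lower faces are treated in the same way.

Thus every box containing $0$ shrinks to a member of a fixed finite family of boxes, independently of $w$ and $t$. Some member $\mathcal R$ is reached from arbitrarily large boxes, and it has the required property.
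\end{proof}

\begin{corollary}\label{cor:box}
{\rm(a)} For every weight $w$, the complex $S_t(w)$ is acyclic for $t\gg0$. For $w=w_k$ the bound on $t$ can be chosen independently of $k$.

{\rm(b)} Fix $\ell\in L'$, and let $w=w_k$, $z=w_{k+2\ell}$. For $\sigma\gg0$, independently of $k$ and $t$, the inclusions
\[
S_t(w)\subset S_t\big(w\wedge(z+\sigma)\big),\qquad S_t\big(w\vee(z+\sigma)\big)\subset S_t(z+\sigma)
\]
are isomorphisms in homology.
\end{corollary}

\begin{proof}
On the box we have $w\leq t$ for $t\gg0$, and $w\leq z+\sigma$ for $\sigma\gg0$. The bounds are uniform because $\Char/2L$ is finite.
\end{proof}

Suppose that the values of $w$ lie in one coset $c+\Z$, as is the case for $w_k$. For $q\geq0$ put
\[
\sH_q(w)=\bigoplus_{t\in c+\Z}\widetilde H_q(S_t(w);\F),
\]
with $U$ induced by $S_t\subset S_{t+1}$. This module is finite dimensional. By \cite[Theorem 3.1.12]{N08}, $\bH^q_{red}(\Gamma)$ is the dual of $\bigoplus_{[k]}\sH_q(w_k)$. The identification there is made on cochains, so it holds over any field.

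From now on $q\geq0$ and $m\geq1$ are fixed, and we write $h=h^q_m$, $\mu=\mu^q_m$. For a finite dimensional $\F[U]$-module $N$ let
\[
\phi(N)=\dim\ker(U^m|N)=\dim N/U^mN .
\]
This number is unchanged by duality. By the first description it does not increase on passing to a submodule, and it is subadditive in extensions. By the second it does not increase on passing to a quotient. Hence
\begin{equation}\label{eq:phi}
\phi(N)\leq\phi(N')+\phi(N'')\quad\text{whenever }N'\to N\to N''\text{ is exact.}
\end{equation}
For an arbitrary weight define
\[
\Phi(w)=\int_\R\dim\coker\big(\widetilde H_q(S_{t-m}(w))\to\widetilde H_q(S_t(w))\big)\,dt .
\]
Adding a constant to $w$ does not change $\Phi(w)$. If $\sH_q(w)$ is defined, then $\Phi(w)=\phi(\sH_q(w))$. In particular $h(\Gamma)=\sum_{[k]}\Phi(w_k)$.

\subsection{The reduced surgery sequence}
In \cite[\S5]{N11} the sequence \eqref{eq:les} is derived from a short exact sequence of complexes of free abelian groups. So it holds over $\F$. (That paper assumes at least two vertices; for one vertex all the reduced modules vanish.) The next lemma contains Theorem B of \cite{N11}, and we include the short proof.

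\begin{lemma}\label{lem:red}
If $\Gp$ is negative definite, then \eqref{eq:les} induces an exact sequence
\[
\bH^0_{red}(\Gp)\to\bH^0_{red}(\Gamma)\to\bH^0_{red}(\Gj)\to\bH^1_{red}(\Gp)\to\cdots
\]
In particular, \eqref{eq:sub} holds.
\end{lemma}

\begin{proof}
Recall that $\bH^0_{red}=\bH^0/\bT$, and that $\bH^q_{red}=\bH^q$ for $q>0$. Let $U^N$ annihilate all the reduced modules. Since $U\bT=\bT$, we have $\bT=U^N\bH^0$. Hence $\bA^0$ and $\bB^0$ preserve the towers, and $\bC^0$ annihilates $\bT(\Gj)$. Consequently
\[
\bT(\Gj)=U^N\bT(\Gj)\subset\bB^0\big(U^N\bH^0(\Gamma)\big)=\bB^0(\bT(\Gamma)).
\]
This gives exactness at $\bH^0_{red}(\Gamma)$, and exactness at the later terms is clear. Now apply \eqref{eq:phi}.
\end{proof}

\section{The defect of a pair of weights}

\subsection{Filtrations}
A basis $u_1,\dots,u_n$ of a vector space and a point $a\in\R^n$ define a filtration
\[
F_a^t=\operatorname{span}\{u_i:a_i\leq t\}\qquad(t\in\R).
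\]
We call the $a_i$ its \emph{levels} and put $\deg F_a=\sum a_i$. Any two flags have a common adapted basis. So any two filtrations can be written as $F_a,F_b$ in one basis, and we put $d(F_a,F_b)=|a-b|$, the Euclidean norm. This does not depend on the basis, since the numbers $\dim(F_a^s\cap F_b^t)$ determine the pairs $(a_i,b_i)$ up to order.

The following consequence of the Bruhat--Tits inequality \cite{BT} is well known; see \cite{Co} for the geometry of filtrations.

\begin{lemma}\label{lem:quad}
Any four filtrations of a finite dimensional vector space satisfy
\[
d(F_1,F_3)^2+d(F_2,F_4)^2\leq d(F_1,F_2)^2+d(F_2,F_3)^2+d(F_3,F_4)^2+d(F_4,F_1)^2 .
\]
\end{lemma}

\begin{proof}
Fix a basis and a subspace $W$. The degree of the induced filtration $F_a|W$ is the maximum of $\sum_{i\in I}a_i$ over the index sets $I$ of the non-zero Pl\"ucker coordinates of $W$. To see this, order the $a_i$ increasingly and take an echelon basis of $W$. So $\deg(F_a|W)$ is a convex function of $a$.

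Let $G$ be any filtration, with distinct levels $t_1<\dots<t_r$. Compute in a basis adapted to $F_a$ and $G$, and sum by parts. This gives
\[
d(F_a,G)^2-|a|^2=\text{const}-2t_r\deg F_a+2\sum_{s<r}(t_{s+1}-t_s)\deg(F_a|G^{t_s}),
\]
which is convex in $a$. Hence $M=F_{(a+b)/2}$ satisfies
\begin{equation}\label{eq:CN}
4\,d(M,G)^2+d(F_a,F_b)^2\leq2\,d(F_a,G)^2+2\,d(F_b,G)^2 .
\end{equation}
Take $(F_a,F_b)=(F_1,F_3)$ and average \eqref{eq:CN} over $G=F_2,F_4$. We find that the sum of the four squared sides is at least $d(F_1,F_3)^2+2d(M,F_2)^2+2d(M,F_4)^2$. The last two terms add up to at least $d(F_2,F_4)^2$, by \eqref{eq:CN} for the pair $F_2,F_4$ with $G=M$.
\end{proof}

\subsection{The defect}
Let $w=w_k$ and $z=w_{k'}$. By Corollary \ref{cor:box}, the function
\[
\psi(\sigma)=\Phi\big(w\wedge(z+\sigma)\big)
\]
equals $\Phi(w)$ for $\sigma\gg0$ and $\Phi(z)$ for $\sigma\ll0$. We define the \emph{defect} of the pair by
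\[
\delta(w,z)=\int_0^\infty\big(\psi(\sigma)-\Phi(w)\big)\,d\sigma+\int_{-\infty}^0\big(\psi(\sigma)-\Phi(z)\big)\,d\sigma .
\]

Choose a box as in Lemma \ref{lem:box}, for a set $\mathcal K$ containing $k$ and $k'$. Let $(C_*,\partial)$ be its augmented cellular chain complex. For a weight $u$ made from $\mathcal K$, let $C_*^t(u)$ be the subcomplex belonging to $S_t(u)$. We consider two filtrations of $C_q$:
\[
F_u^t=C_q^t(u),\qquad G_u^t=C_q^{t-m}(u)+\partial C_{q+1}^t(u).
\]
Finally, let $\theta(\sigma)$ be the length of $[\sigma-\frac12,\sigma+\frac12]\cap[0,\infty)$. For every coset $\Sigma$ of $\Z$ in $\R$ and every $c\geq0$,
\begin{equation}\label{eq:theta}
\sum_{\sigma\in\Sigma}\big(\theta(\sigma+c)-\theta(\sigma)\big)=c .
\end{equation}

\begin{lemma}\label{lem:defect}
Put $\Sigma(w,z)=w(0)-z(0)+\Z$. Then
\begin{align}
\delta(w,z)&=\tfrac12\,d(F_w,F_z)^2-\tfrac12\,d(G_w,G_z)^2\label{eq:dist}\\
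&=\sum_{\sigma\in\Sigma(w,z)}\Big(\psi(\sigma)-\theta(\sigma)\Phi(w)-\big(1-\theta(\sigma)\big)\Phi(z)\Big).\label{eq:disc}
\end{align}
\end{lemma}

\begin{proof}
Let $Z^t$ be the space of cycles in $C^t_q(u)$. There is an exact sequence
\[
0\to\frac{Z^t}{Z^{t-m}+\partial C^t_{q+1}(u)}\to\frac{F_u^t}{G_u^t}\xrightarrow{\ \partial\ }\frac{\partial C_q^t(u)}{\partial C_q^{t-m}(u)}\to0 .
\]
Its first term is the cokernel in the definition of $\Phi(u)$. Integrating the dimensions over $t$ gives
\begin{equation}\label{eq:deg}
\Phi(u)=\deg G_u-\deg F_u-m\dim\partial C_q .
\end{equation}
(Compare the formula of \cite{HS} for the total lifetime in persistent homology.)

For $u=w\wedge(z+\sigma)$ we have $G_u^t=G_w^t+G_z^{t-\sigma}$. So if $G_w$ and $G_z$ have levels $a_i$ and $b_i$ in a common basis, then $G_u$ has levels $\min(a_i,b_i+\sigma)$. The same holds for $F$. Now use $\Phi(z)=\Phi(z+\sigma)$, formula \eqref{eq:deg}, and
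\[
\int_0^\infty\!\big(\min(a,b+\sigma)-a\big)\,d\sigma+\int_{-\infty}^0\!\big(\min(a,b+\sigma)-b-\sigma\big)\,d\sigma=-\tfrac12(a-b)^2 .
\]
This proves \eqref{eq:dist}.

All the differences $a_i-b_i$ lie in $\Sigma(w,z)$. Hence $\psi$ is continuous, and it is affine between consecutive points of $\Sigma(w,z)$. So the trapezoidal rule computes its integral exactly, which gives \eqref{eq:disc}.
\end{proof}

\subsection{Disconnected graphs}
The defect is symmetric, and it is invariant under simultaneous translation of the two weights. Thus for $\ell\in L'$ we may put
\[
D_\Gamma(\ell)=\sum_{[k]\in\Char/2L}\delta(w_k,w_{k+2\ell}).
\]
We have $D_\Gamma(-\ell)=D_\Gamma(\ell)$ and $D_\Gamma(0)=0$.

\begin{proposition}\label{prop:super}
Let $\Gamma$ be the disjoint union of $\Gamma_1$ and $\Gamma_2$, and let $\ell_i\in L'(\Gamma_i)$. Then
\[
D_\Gamma(\ell_1+\ell_2)\geq D_\Gamma(\ell_1)+D_\Gamma(\ell_2).
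\]
\end{proposition}

\begin{proof}
Consider the quadrilateral of weights
\[
w_k,\quad w_{k+2\ell_1},\quad w_{k+2\ell_1+2\ell_2},\quad w_{k+2\ell_2},
\]
and choose one box for all four. A cube of $\Gamma$ is a product of cubes of $\Gamma_1$ and $\Gamma_2$, and its weight is the sum of their weights. Hence on every cube
\[
w_k+w_{k+2\ell_1+2\ell_2}=w_{k+2\ell_1}+w_{k+2\ell_2}.
\]
The four filtrations $F$ are all adapted to the basis of cubes, so they form a Euclidean parallelogram. For them, Lemma \ref{lem:quad} is an equality. For the four filtrations $G$ it is an inequality. By \eqref{eq:dist}, the sum of the defects of the two diagonals is at least the sum of the defects of the four sides. Summing over $[k]$ gives
\[
D_\Gamma(\ell_1+\ell_2)+D_\Gamma(\ell_2-\ell_1)\geq2D_\Gamma(\ell_1)+2D_\Gamma(\ell_2).
\]
The map which is $-1$ on $L(\Gamma_1)$ and $+1$ on $L(\Gamma_2)$ preserves the form, the cubes and $\Char$. Therefore the two terms on the left are equal.
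\end{proof}

\section{Adding and deleting a vertex}

In this section the graphs may have cycles. We bound $D$ from above by adding a vertex, and from below by deleting one.

\subsection{Adding a vertex}
The first half of the next proof is a lattice form of the large surgery formula, cf.\ \cite{OSS}.

\begin{proposition}\label{prop:upper}
Put $\Gamma'=\Gj$ and $\ell=R(E_{j_0})$. Then
\[
\det\Gamma\cdot\big(\mu(\Gamma)-\mu(\Gamma')\big)\geq D_{\Gamma'}(\ell),
\]
with equality for $e_{j_0}\ll0$.
\end{proposition}

\begin{proof}
Put $\beta=\det\Gamma/\det\Gamma'$, so that the left side is $h(\Gamma)-\beta h(\Gamma')$. Lowering $e_{j_0}$ by one raises $\beta$ by one. By \eqref{eq:sub} it does not raise the left side, and it does not affect the right side. So it suffices to prove the equality for $\beta\gg0$.

For $k\in\Char(\Gamma)$ put $\sigma(k)=\beta(k_{j_0}+1)/2$. By \eqref{eq:orth}, the restriction of $w_k$ to the slice $x_{j_0}=y$, for $y\in\Z$, is the following weight of $\Gamma'$:
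\[
z_y=w_{R(k)+2y\ell}+g(y),\qquad g(y)=\beta(k_{j_0}+2y)^2/8 .
\]
Here $g(y+1)-g(y)=\sigma(k)+\beta y$.

Since $w_k$ takes its values in one coset of $\Z$, we have $\sigma(k)\in\Sigma(w_{R(k)},w_{R(k)+2\ell})$. Adding $2E^*_{j_0}$ to $k$ keeps $R(k)$ and raises $\sigma(k)$ by one. Hence $k\mapsto([R(k)],\sigma(k))$ is a bijection from $\Char(\Gamma)/2L(\Gamma')$ to the index set of the double sum which \eqref{eq:disc} gives for $D_{\Gamma'}(\ell)$. Adding $2E_{j_0}$ to $k$ adds $2\ell$ to $R(k)$ and $\beta$ to $\sigma(k)$. So every class of $\Char(\Gamma)/2L(\Gamma)$ has exactly one representative in
\[
P=\{k\in\Char(\Gamma)/2L(\Gamma'):-\beta/2<\sigma(k)\leq\beta/2\}.
\]

Let $k\in P$. The space $S_t(w_k)$ is the union of the slices $S_t(z_y)\times\{y\}$ and the cylinders $S_t(z_y\vee z_{y+1})\times[y,y+1]$. We have $g(y+1)-g(y)\geq\beta/2$ for $y\geq1$, and $g(y+1)-g(y)\leq-\beta/2$ for $y\leq-1$. By Corollary \ref{cor:box}(b), for $y\neq0$ the base of the cylinder maps isomorphically in homology to the slice at the end farther from $[0,1]$.

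By excision, $S_t(w_k)$ has the homology of its part over $[0,1]$. That part is the double mapping cylinder of $S_t(z_0)\supset S_t(z_0)\cap S_t(z_1)\subset S_t(z_1)$. It projects to the union $S_t(z_0\wedge z_1)$ by a homotopy equivalence. These maps are compatible with increasing $t$, so
\[
\Phi(w_k)=\Phi\big(w_{R(k)}\wedge(w_{R(k)+2\ell}+\sigma(k))\big).
\]
For $\beta\gg0$, the terms of \eqref{eq:disc} with $|\sigma|\geq\beta/2$ vanish. Therefore
\[
h(\Gamma)-D_{\Gamma'}(\ell)=\sum_{k\in P}\theta(\sigma(k))\,\Phi(w_{R(k)})+\sum_{k\in P}\big(1-\theta(\sigma(k))\big)\,\Phi(w_{R(k)+2\ell}).
\]
Take $k+2E_{j_0}$ as the variable in the second sum. As $\beta\geq1$, the two sums combine to
\[
\sum_{k\in\Char(\Gamma)/2L(\Gamma')}\big(\theta(\sigma(k))-\theta(\sigma(k)-\beta)\big)\,\Phi(w_{R(k)}).
\]
By \eqref{eq:theta} this equals $\beta h(\Gamma')$.
\end{proof}

\subsection{Deleting a vertex}
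Fix a vertex $v$ of $\Gamma$, and let $R$ now be the restriction to $\Gamma\setminus v$. Put
\[
\ell=E_v^*,\qquad\epsilon=-\ell^2=\frac{\det(\Gamma\setminus v)}{\det\Gamma},\qquad\rho(k)=-\frac{k_v+\epsilon}2 .
\]
At lattice points we have $w_{k+2\ell}(x)+\rho(k)=w_k(x)+x_v$. Define
\[
u_k=w_k\wedge\big(w_{k+2\ell}+\rho(k)\big).
\]
The next sequence is of mapping cone type. Like the relative sequence of \cite[\S7]{N11}, it keeps the characteristic element of $\Gamma\setminus v$ fixed. It treats all its extensions to $\Gamma$ at once.

\begin{lemma}\label{lem:seq}
Let $k\in\Char(\Gamma)$ and $k(i)=k+2i\ell$. For $N\gg0$ there is an exact sequence of $\F[U]$-modules
\[
\sH_q(w_{R(k)})\longrightarrow\bigoplus_{-N\leq i\leq N}\sH_q(w_{k(i)})\longrightarrow\bigoplus_{-N\leq i<N}\sH_q(u_{k(i)}).
\]
\end{lemma}

\begin{proof}
Put $f_i=w_{k(i)}-(ik_v+i^2\epsilon)/2$, so that $f_i(x)=w_k(x)+ix_v$ at lattice points. Then $f_i\wedge f_{i+1}$ differs from $u_{k(i)}$ by a constant. Let $W_t=\bigcup_{i\in\Z}S_t(f_i)$. We claim that the sequence of augmented chain complexes
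\[
0\to\bigoplus_{i\in\Z}\widetilde C_*(S_t(f_i))\xrightarrow{\ \iota\ }\bigoplus_{i\in\Z}\widetilde C_*\big(S_t(f_i\wedge f_{i+1})\big)\to\widetilde C_*(W_t)\to0
\]
is exact. Here $(\iota\xi)_i=\xi_i-\xi_{i+1}$, and the last map is the sum.

Exactness can be checked one cube at a time. The function $i\mapsto f_i(\square)$ is convex, so $I=\{i:f_i(\square)\leq t\}$ is an interval of integers. For the cell of dimension $-1$ take $I=\Z$. If $I$ is empty, the cube contributes nothing. Otherwise it contributes the augmented chain complex of the real interval $\bigcup_{i\in I}[i-1,i]$, which is exact.

On the hyperplane $x_v=0$ all the $f_i$ agree, and they equal $w_{R(k)}$ up to a constant. Let $M_t$ be their sublevel set in this hyperplane. Letting $i\to\pm\infty$, we find
\[
W_t=\{|x_v|\geq1\}\cup\big(M_t\times[-1,1]\big).
\]
This is homotopy equivalent to the suspension of $M_t$. Hence $\widetilde H_{q+1}(W_t)=\widetilde H_q(M_t)$, naturally in $t$. Summing the long exact sequences over $t\in w_k(0)+\Z$, we obtain an exact sequence
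\[
\sH_q(w_{R(k)})\to\bigoplus_{i\in\Z}\sH_q(f_i)\xrightarrow{\ \iota\ }\bigoplus_{i\in\Z}\sH_q(f_i\wedge f_{i+1}).
\]

It remains to truncate. For this we show that each homogeneous solution $(\xi_i)_{|i|\leq N}$ of the equations $(\iota\xi)_i=0$, $-N\leq i<N$, extends to an element of $\ker\iota$. We have $\rho(k(i))=\rho(k)-i\epsilon$. By Corollary \ref{cor:box}(b), for $N\gg0$ the module $\sH_q(f_i\wedge f_{i+1})$ is identified with $\sH_q(f_{i+1})$ when $i\geq N$, and with $\sH_q(f_i)$ when $i<-N$. So the remaining equations can be solved recursively. At a fixed level $t$, the complex $S_t(f_i)$ is acyclic for $|i|\gg0$, by Corollary \ref{cor:box}(a) and the definition of $f_i$. Thus only finitely many $\xi_i$ are non-zero.
\end{proof}

\begin{proposition}\label{prop:lower}
For every vertex $v$ of $\Gamma$,
\[
D_\Gamma(E_v^*)\geq\det(\Gamma\setminus v)\cdot\big(\mu(\Gamma)-\mu(\Gamma\setminus v)\big).
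\]
\end{proposition}

\begin{proof}
As $k$ runs through a class modulo $2L(\Gamma\setminus v)$, the number $\rho(k)$ runs once through $\Sigma(w_k,w_{k+2\ell})$. So \eqref{eq:disc} gives
\[
D_\Gamma(\ell)=\sum_{k}\Big(\Phi(u_k)-\theta(\rho(k))\Phi(w_k)-\big(1-\theta(\rho(k))\big)\Phi(w_{k+2\ell})\Big).
\]
The sum is over $\Char(\Gamma)/2L(\Gamma\setminus v)$ and has finitely many non-zero terms. Its index set is a disjoint union of sequences $\{k(i)\}_{i\in\Z}$, one for each class $[R(k)]$ of $\Gamma\setminus v$. For $N\gg0$, the contribution of such a sequence is
\begin{multline*}
\sum_{-N\leq i<N}\Phi(u_{k(i)})-\sum_{-N\leq i\leq N}\Phi(w_{k(i)})\\
+\sum_{i\in\Z}\Big(\theta\big(\rho(k(i))+\epsilon\big)-\theta\big(\rho(k(i))\big)\Big)\Phi(w_{k(i)}).
\end{multline*}
By Lemma \ref{lem:seq} and \eqref{eq:phi}, the first line is at least $-\Phi(w_{R(k)})$. Add the second lines for all the sequences, and regroup the terms by classes modulo $2L(\Gamma)$. By \eqref{eq:theta} the total is $\epsilon h(\Gamma)$. Hence $D_\Gamma(\ell)\geq\epsilon h(\Gamma)-h(\Gamma\setminus v)$, as claimed.
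\end{proof}

\section{The exact sequence for negative definite forests}

\subsection{Proof of Theorem C}
Put $\Gamma'=\Gj$. Since $j_0$ lies on no cycle, its neighbours lie in distinct components of $\Gamma'$. Recall that $R(E_{j_0})=-\sum_{v\sim j_0}E_v^*$. Repeated use of Proposition \ref{prop:super} gives $D_{\Gamma'}(R(E_{j_0}))\geq\sum_{v\sim j_0}D_{\Gamma'}(E_v^*)$. Combining this with Propositions \ref{prop:upper} and \ref{prop:lower}, we get
\begin{equation}\label{eq:gap}
\det\Gamma\cdot\big(\mu(\Gamma)-\mu(\Gamma')\big)\ \geq\ \sum_{v\sim j_0}\det(\Gamma'\setminus v)\cdot\big(\mu(\Gamma')-\mu(\Gamma'\setminus v)\big).
\end{equation}
By \eqref{eq:det2}, this is the inequality of Theorem C.\qed

\subsection{Proof of Theorem A}\label{ss:A}
For forests, \eqref{eq:gap} and induction on the number of vertices give $\mu(\Gamma)\geq\mu(\Gamma')$. By \eqref{eq:det1}, the inequality \eqref{eq:sub} can be rewritten as
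\begin{equation}\label{eq:gap2}
\det\Gp\cdot\big(\mu(\Gp)-\mu(\Gamma)\big)\ \geq\ \det\Gamma'\cdot\big(\mu(\Gamma)-\mu(\Gamma')\big).
\end{equation}
Hence $\mu(\Gp)\geq\mu(\Gamma)$.

For strictness we use the K\"unneth formula. The complex $\bigoplus_tC_*(S_t(w_k))$ of ordinary cellular chains is free over $\F[U]$. Its homology is the sum of $\sH_*(w_k)$ and one copy of $\F[U]$ in degree zero. For a disjoint union of graphs these complexes are tensored. Two torsion summands $\F[U]/U^a$ and $\F[U]/U^{a'}$, in degrees $p$ and $p'$, produce one copy of $\F[U]/U^{\min(a,a')}$ in each of the degrees $p+p'$ and $p+p'+1$. Since $\phi(\F[U]/U^a)=\min(a,m)$, it follows that
\begin{equation}\label{eq:kun}
\mu^q_m(\Gamma_1\sqcup\Gamma_2)=\mu^q_m(\Gamma_2)+\sum_{p\leq q,\ n\leq m}c_{p,n}\,\mu^p_n(\Gamma_1).
\end{equation}
The coefficients $c_{p,n}\geq0$ depend only on $\Gamma_2$, $q$ and $m$. The last sum collects the summands which involve a torsion summand of $\Gamma_1$.

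We now prove, by induction on the number of vertices and for all $q,m$ at once, that $\mu(\Gamma)>\mu(\Gamma')$ whenever $\Gamma$ is a tree and $\mu(\Gamma)>0$. We may assume $\mu(\Gamma')>0$. Each torsion summand for $\Gamma'$ involves a torsion summand of at least one component. So we can write $\Gamma'=\Gamma_1\sqcup\Gamma_2$, with $\Gamma_1$ connected, in such a way that some term $c_{p,n}\mu^p_n(\Gamma_1)$ of \eqref{eq:kun} is positive.

Let $v$ be the neighbour of $j_0$ in $\Gamma_1$. By induction, this term decreases strictly when $\Gamma_1$ is replaced by $\Gamma_1\setminus v$. The other terms do not increase. Thus $\mu(\Gamma')>\mu(\Gamma'\setminus v)$, and \eqref{eq:gap} gives $\mu(\Gamma)>\mu(\Gamma')$.

Finally, suppose that $\mu(\Gp)>0$. The inequality $\mu(\Gp)>\mu(\Gamma)$ is clear if $\mu(\Gamma)=0$, and otherwise it follows from \eqref{eq:gap2}.\qed

\subsection{Proof of Theorem B}
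By Lemma \ref{lem:red},
\[
\rank\bA^q-\rank\bC^q=h^q(\Gamma)-h^q(\Gamma').
\]
By Theorem A we have $h^q(\Gamma')\leq h^q(\Gamma)\det\Gamma'/\det\Gamma$. Together with \eqref{eq:det1}, this gives (a).

For $n\geq-1$, let $\Gamma_n$ be the graph with decoration $e_{j_0}-n$ at $j_0$. Put
\[
X_n=\det\Gamma_n\cdot\big(\mu^q(\Gamma_n)-\mu^q(\Gamma')\big).
\]
By \eqref{eq:det1} and exactness,
\[
X_{n-1}-X_n=h^q(\Gamma_{n-1})+h^q(\Gamma')-h^q(\Gamma_n)=\dim\ker\bA^q_n+\rank\bC^q_n .
\]
All $X_n$ are non-negative by Theorem A. So these differences add up to at most $X_{-1}$, which is (b).\qed

\subsection{Consequences}
Write $\Delta\preceq\Gamma$ if $\Delta$ is obtained from $\Gamma$ by deleting vertices and lowering decorations. By Theorem A, every $\mu^q_m$ is monotone for this order on negative definite forests. In particular, the vanishing of $\bH^q_{red}$ in any one degree passes from $\Gamma$ to $\Delta$.

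The exact sequence is used in \cite{N11} to show that $\bH^q_{red}(\Gamma)=0$ for $q\geq n$ if $\Gamma$ has at most $n$ bad vertices. We obtain a bound in the opposite direction.

\begin{corollary}
Let $\Gamma$ be a negative definite forest, and let $\Delta\preceq\Gamma$ have components $\Delta_1,\dots,\Delta_n$, where $n\geq1$. Then
\[
\dim\bH^q_{red}(\Gamma)\ \geq\ \binom{n-1}{q}\,\det\Gamma\,\prod_{i=1}^n\mu^0_1(\Delta_i).
\]
If none of the $\Delta_i$ is rational, this is positive for all $q<n$.
\end{corollary}

\begin{proof}
Choose one torsion summand of degree zero for each $\Delta_i$. By the K\"unneth formula of \S\ref{ss:A}, each such choice produces $\binom{n-1}q$ torsion summands of degree $q$ for $\Delta$. Now use $\mu^q_1(\Gamma)\geq\mu^q_1(\Delta)$. A non-rational tree has $\bH^0_{red}\neq0$ by \cite{N05}.
\end{proof}

\begin{corollary}\label{cor:HF}
Let $\Delta\preceq\Gamma$ be negative definite trees. Then, with $\Z_2$ coefficients,
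\[
\frac{\dim HF_{red}(M(\Delta))}{|H_1(M(\Delta);\Z)|}\ \leq\ \frac{\dim HF_{red}(M(\Gamma))}{|H_1(M(\Gamma);\Z)|}\,,
\]
and the same holds for $\widehat{HF}$. Both inequalities are strict unless $\Delta=\Gamma$ or $M(\Gamma)$ is an L-space.
\end{corollary}

\begin{proof}
For a plumbing tree, \cite[Theorem 1.1]{Z} identifies the completions of lattice homology and of $HF^-$ as $\Z_2[[U]]$-modules. Hence
\[
\dim HF_{red}(M(\Gamma))=\sum_qh^q(\Gamma),\qquad\dim\widehat{HF}(M(\Gamma))=\det\Gamma+2\sum_qh^q_1(\Gamma).
\]
Apply Theorem A repeatedly, using its strict form at the first step down from $\Gamma$.
\end{proof}

\section{Examples}

\begin{example}[The constants are optimal]\label{ex:sharp}
By the equality in Proposition \ref{prop:upper}, for every graph $\mu(\Gamma)$ and $\mu(\Gp)$ tend to $\mu(\Gj)$ as $e_{j_0}\to-\infty$. So no factor larger than $1$ can be inserted in Theorem A.

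Equality also occurs in Theorem C. Take the star-shaped graph with centre $-1$ and legs $(-2)$, $(-3)$ and $(-7,-b_1,\dots,-b_n)$, where $b_i\geq2$. It describes a negative surgery on the right-handed trefoil. The denominator $d_n$ of the surgery coefficient is the determinant of the string $(-b_1,\dots,-b_n)$. By the rational surgery formula \cite{OS11} and by \cite{N05}, $h^0=d_n$. For the last vertex, Theorem C becomes the equality $d_n=b_nd_{n-1}-d_{n-2}$.
\end{example}

\begin{example}[Averaging is necessary]\label{ex:class}
Let $\Gamma$ have a central vertex $j_0$ with decoration $-b$, joined to four end vertices with decoration $-7$ and ten with decoration $-70$. It is negative definite for $b\geq1$. By the computation for star-shaped graphs in \cite[\S11]{N05}, the canonical class $[K]$ satisfies
\[
\dim\bH^0_{red}(\Gamma,[K])=\min\tau+\sum_{n\geq0}\max\{0,\tau(n)-\tau(n+1)\},
\]
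where $\tau(0)=0$ and $\tau(n+1)-\tau(n)=1+bn-4\lceil n/7\rceil-10\lceil n/70\rceil$.

For $b=2$ the increments are $1,-11,-9,-7,-5,-3,-1,1,-1$, followed by positive numbers. So the dimension is $2$. For $b=1$ the increment is $1$ for $n=0$, non-positive for $1\leq n\leq25$, and non-negative afterwards. So the dimension is $1$. Thus for the canonical class alone, $\Gp$ can have less reduced cohomology than $\Gamma$.
\end{example}

\begin{example}[Cycles must be excluded]\label{ex:cycle}
Take vertices $1,2,3$ with decoration $-18$, and the edges $12$ and $23$. For each of the three pairs $\{u,v\}$, add a $(-1)$-vertex adjacent to $u$ and $v$. Call this graph $\Gp$, where $j_0$ is the vertex belonging to $\{1,3\}$. We claim that
\[
\bH^1(\Gp)=0,\qquad\bH^1(\Gj)\neq0,
\]
so that the conclusion of Theorem A fails.

We treat the two graphs together. Let $x_u$ and $y_{uv}$ be the coordinates. The negative of the intersection form is $Q(x)+\sum(y_{uv}-x_u-x_v)^2$, where
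\[
Q(x)=\sum N_ux_u^2-2\sum_{u<v}t_{uv}x_ux_v .
\]
Here $N_u\geq16$ and $t_{12}=t_{23}=2$, while $t_{13}=1$ for $\Gp$ and $t_{13}=0$ for $\Gj$. So both graphs are negative definite. Up to translation and an additive constant, the functions $w_k$ are
\[
w(x,y)=\bar w(x)+\sum\binom{y_{uv}-x_u-x_v}2,\qquad\bar w(x)=\tfrac12Q(x-p),
\]
where $p\in[0,1]^3$ and $2p$ is characteristic for $Q$. We take $t$ in the coset of the values of $\bar w$.

\emph{Step 1: the projection $S_t(w)\to S_t(\bar w)$ is an isomorphism on $H_1$.} It suffices to show that its fibre over each cube $\square\subset S_t(\bar w)$ of dimension at most two is contractible. Indeed, the cells lying over the other cubes have dimension at least three.

Suppose that $x_u+x_v\in\{n,n+1\}$ at all vertices of $\square$. Then moving $y_{uv}$ to $n+1$ is a deformation retraction of the fibre, and it kills the corresponding binomial term. At most one pair $\{u,v\}$ is not of this kind, namely when $\square$ is a square in the directions $u,v$. In that case the weight is convex in $y_{uv}$, so the remaining fibre is an interval. To see that it is not empty, note that $t_{uv}>0$. Hence one of the two vertices at which $x_u+x_v$ is extremal has $\bar w\leq t-1$. We can choose $y_{uv}$ so that the binomial term is $1$ there and $0$ at the other three vertices.

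\emph{Step 2: $S_t(\bar w)$ retracts to its part in $[0,1]^3$.} Suppose that a box has upper corner $c$, with $c_u=\max_vc_v\geq2$. On its face $x_u=c_u$ we have
\[
\bar w(x)-\bar w(x-E_u)\geq16\big(c_u-\tfrac32\big)-4c_u\geq0 .
\]
So this face can be pushed in, as in Lemma \ref{lem:box}. The lower faces are symmetric.

\emph{Step 3: the unit cube.} The complex $S_t(\bar w)\cap[0,1]^3$ is either the whole cube, or its boundary sphere with the open stars of some vertices removed. Two such stars meet unless the vertices are antipodal. Hence $H_1\neq0$ exactly when the removed vertices form a single antipodal pair $x,x'$.

For $\Gj$ take $p=(\frac12,\frac12,\frac12)$. On the vertices of the cube, $\bar w$ is then $|x_1-x_2|+|x_2-x_3|$ up to a constant. Its maximum is attained exactly at $(0,1,0)$ and $(1,0,1)$. So $\bH^1(\Gj)\neq0$.

For $\Gp$ suppose that such a pair $x,x'$ exists. For each $u$, add the two amounts by which $\bar w$ drops when the $u$-th coordinate of $x$, respectively of $x'$, is changed. Each drop is a positive integer, so the sum is at least $2$. On the other hand it equals $\sum_{v\neq u}\pm t_{uv}$, with a minus sign exactly when $x_v=x_u$. Two of the three coordinates of $x$ agree. If $u$ is one of them, the sum is at most $2-1=1$, a contradiction. So $\bH^1(\Gp)=0$.
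\end{example}

\end{document}
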